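# A short proof of existence and compactness for the relativistic Euler equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Schrecker established global existence, compactness and the Newtonian limit for bounded entropy solutions of the one-dimensional relativistic Euler equations with a general pressure law. We give a short, self-contained proof. The weak entropies are obtained by iterating an averaging operator. The Young measure is reduced by testing Tartar's relation with a wave packet and applying the Cauchy–Schwarz inequality. The only high-frequency analysis is a two-term expansion for one ordinary differential equation.

## 1. Introduction

### 1.1 The theorem

Let $\varepsilon^{-1/2}$ be the speed of light. Conservation of baryon number and momentum reads
$$U_t+f(U)_x=0,\qquad U=(N,m)=\big(n\Gamma,\ (\rho+\varepsilon p)\Gamma^2u\big),\qquad f=(Nu,\ mu+p).\tag{1}$$
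Here $\Gamma=(1-\varepsilon u^2)^{-1/2}$, $dn/n=d\rho/(\rho+\varepsilon p)$, and $n/\rho\to1$ as $\rho\to0$. The case $\varepsilon=0$ is classical isentropic gas dynamics. We assume that $p\in C^3(0,\infty)$ and that, for some $\kappa>0$ and $1<\gamma<3$,
$$p'>0,\quad \rho p''+2p'>0,\quad p=\kappa\rho^\gamma(1+P),\quad P^{(j)}=O(\rho^{\gamma-1-j})\ \text{ as }\rho\to0\quad(0\le j\le3).\tag{2}$$
Put
$$k=k_\varepsilon(\rho)=\int_0^\rho\frac{\sqrt{p'(s)}}{s+\varepsilon p(s)}\,ds,\qquad v=v_\varepsilon(u)=\int_0^u\frac{ds}{1-\varepsilon s^2},\qquad w=v+k,\qquad z=v-k.$$

A *weak entropy pair* is a function $J=(\eta,q)$ that is $C^1$ in $(\rho,u)$, vanishes at $\rho=0$, and satisfies $\nabla q=\nabla\eta\,Df$ for $\rho>0$. Gradients and convexity refer to $U$. (If only $\eta$ is required to vanish, the equation makes $q$ constant at $\rho=0$, so nothing is lost.)

Let $\Sigma$ be a convex set of states. An *entropy solution in $\Sigma$* with data $U_0$ is a measurable $\Sigma$-valued function $U$ such that
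$$\iint_{t>0}\big(\eta(U)\varphi_t+q(U)\varphi_x\big)\,dx\,dt+\int\eta(U_0)\varphi(0,x)\,dx\ge0\tag{3}$$
for every $0\le\varphi\in C_c^1(\mathbb R^2)$ and every weak entropy pair on $\Sigma$ with $\eta$ convex. The choices $\eta=\pm N,\pm m$ give the weak form of (1).

**Theorem 1.** *Assume (2), and let $M_0,\rho_{M_0}>0$ satisfy*
$$M_0+k_0(\rho_{M_0})<k_0(\infty).\tag{4}$$
*There are $\varepsilon_0,K,\rho_*>0$, depending only on $p,M_0,\rho_{M_0}$, such that the following holds for $0\le\varepsilon\le\varepsilon_0$. The set $\Sigma_\varepsilon=\{U:k+|v|\le K\}$ is compact and convex, and contains all states with $|u|\le M_0$ and $\rho\le\rho_{M_0}$. On it, $|u|\le K<\varepsilon^{-1/2}$ and $\rho\le\rho_*$, and $\varepsilon p'<1$ on $[0,\rho_*]$. Moreover:*

**(a)** *Every measurable $U_0:\mathbb R\to\Sigma_\varepsilon$ is the datum of a global entropy solution in $\Sigma_\varepsilon$.*

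**(b)** *Every sequence of entropy solutions in $\Sigma_\varepsilon$ has a subsequence converging a.e. and in $L^r_{\rm loc}([0,\infty)\times\mathbb R)$ for all $1\le r<\infty$.*

**(c)** *Let $U^j$ be entropy solutions in $\Sigma_{\varepsilon_j}$, with $\varepsilon_j\to0$ and data converging a.e. to $U_0$. Then a subsequence converges in the same sense to an entropy solution in $\Sigma_0$ of the classical equations with data $U_0$.*

Parts (a) and (b) are the main theorem of Chen and Schrecker [CS, Theorem 1.1]. Part (c) is their Theorem 1.2. Two points in the statement need comment.

- Condition (4) holds for all data when $k_0(\infty)=\infty$, for example for every convex pressure. It is not printed in [CS], but it is used there in Lemma 7.2, where a bound on $k(\rho)$ is converted into a bound on $\rho$. The Appendix shows that the theorem is false if (4) is omitted.
- The velocity is arbitrary where $\rho=0$. So, as in the proof in [CS], convergence means convergence of $U$. It implies a.e. convergence of $\rho$ and $\rho u$, and of $u$ where the limiting density is positive.

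### 1.2 Previous work

For classical polytropic gases, existence with vacuum is due to DiPerna [D], Ding, Chen and Luo [DCL], Lions, Perthame and Tadmor [LPT], and Lions, Perthame and Souganidis [LPS]. Chen and LeFloch [CL] treated general pressures. Earlier relativistic results include those of Smoller and Temple [ST] and LeFloch and Yamazaki [LY] for isothermal fluids, and of Hsu, Lin and Makino [HLM] for a special class of pressures.

The proof in [CS] follows [LPS, CL]. It expands an entropy kernel and a flux kernel in powers of $[k^2-v^2]_+$, constructs the remainders in Fourier space, and proves Hölder estimates for them. It then computes the singularities of fractional derivatives of both kernels and passes to the limit in mollified products of these singularities. A separate lemma locates a vertex of the support of the Young measure. Such expansions remain in use in current work, for example [CCCY].

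Recently Le Floch and LeFloch [LL1] observed that, in the rest frame of the fluid, the entropy equations have coefficients depending only on the density. They construct the kernel by Fourier analysis and Liouville–Green estimates, without a smallness assumption. They also prove its positivity under genuine nonlinearity and give convexity criteria involving the expression in (5) below. A reduction theorem in a finite-energy setting appears in [LL2, Theorem 9.5].

### 1.3 What is new

The contribution is the proof, chiefly the reduction of the Young measure in Section 5. We construct complex entropy pairs $J_R$ of frequency $R$ and compare them with the real entropy kernel $\mathcal K$. The determinant $\mathcal K\wedge J_R$ is $o(1/R)$, whereas genuine nonlinearity makes $iJ_R\wedge\overline{J_R}$ of exact order $1/R$, with a sign. Tartar's relation and the Cauchy–Schwarz inequality then force a Dirac mass. No fractional derivatives, expansions of the kernels at their singularities, products of distributions or vertex lemma are needed.

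The other steps also become short. One geometric series constructs the entropies and their fluxes, together with their positivity and support properties. One $L^2$ identity gives the viscous estimate near vacuum for all $\gamma\in(1,3)$.

We use the rest frame as in [LL1], and we keep the three-term determinant identity of [LPS]. High-frequency entropies go back to Lax [L] and invariant regions to [CCS]. Integral formulas along characteristics have been used to estimate entropy kernels, for example in [SS]. Everything we need from these sources is proved below.

### 1.4 Quoted tools

Besides elementary Fourier analysis and $L^2$ regularity for the heat equation, we use four standard results. Write $\operatorname{div}(\eta,q)=\eta_t+q_x$ and $(\eta_1,q_1)\wedge(\eta_2,q_2)=\eta_1q_2-\eta_2q_1$.

1. **Young measures** [T]. A bounded sequence in $L^\infty$ has a subsequence along which the weak-$*$ limits of all continuous functions of the sequence are given by probability measures $\nu_{t,x}$. If these are a.e. Dirac masses, a further subsequence converges a.e.
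2. **Div–curl lemma** [T]. If $Y_i^j\rightharpoonup Y_i$ weakly-$*$ in $L^\infty$ and $\operatorname{div}Y_i^j$ is precompact in $H^{-1}_{\rm loc}$ for $i=1,2$, then $Y_1^j\wedge Y_2^j\rightharpoonup Y_1\wedge Y_2$.
3. **Murat's lemma** [M, T]. A bounded sequence in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$ if it is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and a locally bounded sequence of measures.
4. **Strong minimum principle**, a consequence of Harnack's inequality [AS]. Let $N\ge0$ be a continuous weak solution of $N_t+(uN)_x=\delta N_{xx}$ on $t>0$, with $\delta>0$, $u\in L^\infty$ and $N_x\in L^2_{\rm loc}$. If $N(t_0,x_0)=0$, then $N=0$ for $t<t_0$.

## 2. The state space

### 2.1 Constants

By (4), choose $K$ and $\rho_*$ with $M_0+k_0(\rho_{M_0})<K<k_0(\rho_*)$. Take $\varepsilon_0$ so small that, for $\varepsilon\le\varepsilon_0$,
$$v_\varepsilon(M_0)+k_\varepsilon(\rho_{M_0})<K<k_\varepsilon(\rho_*),\qquad \varepsilon K^2<1,\qquad \varepsilon p'<1\ \text{ on }[0,\rho_*].$$
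Since $|u|\le|v|$, this gives the bounds in Theorem 1. Let $T=\{k\ge0,\ k+|v|\le K\}$, and let $\Sigma=\Sigma_\varepsilon$ be its image under $(k,v)\mapsto U$.

Put $a=\sqrt{p'(\rho)}$ and $h=(\rho+\varepsilon p)/n$. We regard $\rho,n,a,h$ as functions of $k\in[0,K]$, while $p'$ and $p''$ remain derivatives in $\rho$. Then
$$n'=\frac na,\qquad \rho'=\frac{nh}a,\qquad h'=\varepsilon ah,\qquad 1+a'=\frac{\rho p''+2p'}{2p'}+\varepsilon\frac{pp''}{2p'}.$$
In the last formula, the first fraction is positive and tends to $(\gamma+1)/2$ at vacuum, and the second is bounded. After decreasing $\varepsilon_0$, we therefore have
$$\sqrt\varepsilon\,a<1,\qquad a'+(1-\sqrt\varepsilon\,a)^2>0\qquad(0<k\le K).\tag{5}$$
Define
$$Z=\frac{na}h,\qquad b=\frac{Z'}{2Z}=\frac{1+a'-\varepsilon a^2}{2a},\qquad \mu=\frac{\gamma+1}{2(\gamma-1)}>1.\tag{6}$$
By (5), $b>0$. This is genuine nonlinearity.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ will not depend on the state or on $\varepsilon$. We have
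$$a\asymp k,\qquad h\asymp1,\qquad n\asymp k^{2\mu-1},\qquad Z=k^{2\mu}e^{2g}\ \text{ with }\ g'=O(k),\ \ g''=O(1).\tag{7}$$
Indeed, let $\theta=(\gamma-1)/2$. By (2), each of $a/\rho^\theta$, $k/\rho^\theta$, $n/\rho$ and $h$ is a positive constant times $e^\beta$, where $(\rho\partial_\rho)^j\beta=O(\rho^{2\theta})$ for $j=0,1,2$. Since $k\partial_k=(knh/a\rho)\,\rho\partial_\rho$, (7) follows. In particular,
$$b=\frac\mu k+O(k),\qquad b'+b^2=\frac{\ell}{k^2}+V(k),\qquad \ell=\mu(\mu-1),\quad V=O(1).\tag{8}$$

### 2.2 Characteristic derivatives

Put
$$D_\pm=\partial_k\pm\partial_v,\qquad e_0=\Gamma(1,u),\qquad e_1=\Gamma(\varepsilon u,1),\qquad e_\pm=e_0\pm ae_1=\Gamma(1\pm\varepsilon au,\ u\pm a).$$
Then $e_0\wedge e_1=1$, $\partial_ve_0=e_1$ and $\partial_ve_1=\varepsilon e_0$. Hence
$$D_\pm(ne_0)=\frac na\,e_\pm,\qquad D_\pm(he_1)=\pm\varepsilon h\,e_\pm.\tag{9}$$
The baryon, momentum and energy currents are
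$$J^N=(N,Nu)=ne_0,\qquad J^m=(m,mu+p)=\Gamma(\rho ue_0+pe_1),\qquad J^e=\Gamma(\rho e_0+\varepsilon pue_1).$$
Differentiation shows that each satisfies
$$D_\pm J=\Lambda_\pm\,\frac na\,e_\pm,\tag{10}$$
with $\Lambda_\pm$ equal to $1$, to $S_\pm:=h\Gamma(u\pm a)$, and to $h\Gamma(1\pm\varepsilon au)$, respectively.

It follows that $D_\pm U=(D_\pm N)(1,S_\pm)$, with $D_\pm N\asymp n/a$. These are eigenvectors of $Df$, with eigenvalues $\lambda_\pm=(u\pm a)/(1\pm\varepsilon au)$. The entropy equation $\nabla q=\nabla\eta\,Df$ says exactly that (10) holds for some $\Lambda_\pm$. If $\Lambda_\pm$ are continuous on $T$, then $J$ is $C^1$ in $(\rho,u)$ up to vacuum. We also record
$$S_+-S_-=2h\Gamma a,\qquad D_\pm S_\pm=h\Gamma\big[2\varepsilon au\pm(1+a'+\varepsilon a^2)\big].\tag{11}$$
By (5) and $\sqrt\varepsilon|u|<1$, we have $\pm D_\pm S_\pm>0$.

**Lemma 2.** *The map $(k,v)\mapsto U$ is a diffeomorphism from $T\cap\{k>0\}$ onto $\Sigma\setminus\{0\}$. The set $\Sigma$ is convex and is bounded by two $C^1$ arcs tangent to eigenvectors of $Df$. The flux $f$ is Lipschitz on $\Sigma$.*

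*Proof.* The vectors $D_\pm U$ are independent. The function $N=n\Gamma$ increases with $k$, and it increases towards the apex $(K,0)$ along both sides $k=K-|v|$ of $T$. So each level set with $0<N<n(K)$ is a single arc joining these sides. Along its tangent field $(D_+N)^{-1}D_+-(D_-N)^{-1}D_-$, the derivative of $m$ is $S_+-S_->0$. Thus the map is injective, and by symmetry
$$\Sigma=\{0\le N\le n(K),\ |m|\le m_*(N)\}.$$
The graph of $m_*$ is the image of the side $v=K-k$. Its slope $S_-$ decreases as $N$ increases, so $m_*$ is concave.

Finally, $Df-\lambda_-I$ is $\lambda_+-\lambda_-=O(a)$ times a projection of norm $O(1/a)$, by (11). So $Df$ is bounded. ∎

### 2.3 Hessians

Suppose that (10) holds with $\Lambda_\pm$ of class $C^1$ for $k>0$. Then $\Lambda_\pm=\eta_N+S_\pm\eta_m$. Subtracting these two identities, and applying $D_\pm$ to them, gives
$$\eta_m=\frac{\Lambda_+-\Lambda_-}{2h\Gamma a},\qquad \nabla^2\eta(D_\pm U,D_\pm U)=(D_\pm N)H_\pm,\qquad H_\pm:=D_\pm\Lambda_\pm-\eta_mD_\pm S_\pm.\tag{12}$$
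The mixed entry $\nabla^2\eta(D_+U,D_-U)$ vanishes, because $\nabla^2\eta\,Df$ is symmetric and $\lambda_+\ne\lambda_-$. So $\eta$ is convex if $H_\pm\ge0$.

Let $J^*=(\eta^*,q^*)=(J^e-J^N)/\varepsilon$. For $\varepsilon=0$ take its limit, the mechanical energy pair. Its coefficients $\Lambda_\pm=[h\Gamma(1\pm\varepsilon au)-1]/\varepsilon$ are bounded, and
$$\eta_m^*=u,\qquad D_\pm\Lambda_\pm=h\Gamma\big[2a\pm u(1+a'+\varepsilon a^2)\big].$$
Hence $J^*$ and $\nabla\eta^*$ are bounded, and
$$H^*_\pm=\frac{2ah}\Gamma,\qquad \nabla^2\eta^*\gtrsim n\,I.\tag{13}$$
The last inequality uses $|D_\pm U|\lesssim n/a\lesssim1$.

## 3. Weak entropies by averaging

For $k>0$, any pair can be written as
$$J=F\,ne_0+ZG\,he_1=\frac n2\,(A^+e_++A^-e_-),\qquad A^\pm=F\pm G.\tag{14}$$
By (9), $D_\pm J$ is parallel to $e_\pm$ exactly when $D_\pm(ZG)=\pm ZD_\pm F$. The entropy equation is therefore
$$F_k=G_v,\quad (ZG)_k=ZF_v,\qquad\text{or equivalently}\qquad D_\mp(ZA^\pm)=Z'F.\tag{15}$$
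In that case $\Lambda_\pm=F+aD_\pm F\pm\varepsilon a^2G$.

Integrating (15) from the vacuum leads to the operators
$$(\mathcal A^\pm F)(k,v)=\frac1{Z(k)}\int_0^kF\big(r,\,v\pm(k-r)\big)Z'(r)\,dr,\qquad \mathcal A=\tfrac12(\mathcal A^++\mathcal A^-),$$
with $\mathcal A^\pm F=F$ at $k=0$. Since $Z'>0$ and $Z(0)=0$, these are averages. Below, a *smooth* $\psi$ is one whose derivatives of all orders $\ge0$ are bounded.

**Lemma 3.** *For bounded, uniformly continuous $\psi=\psi(v)$, the iterates $\mathcal A^j\psi$ converge uniformly on $[0,K]\times\mathbb R$ to a function $F_\psi$. Put $A_\psi^\pm=\mathcal A^\pm F_\psi$, and define $J_\psi=(\eta_\psi,q_\psi)$ by (14).*

1. *$A^\pm_\psi(k,v)$ is the mean of $\psi(v+\cdot)$ for a probability measure on $[-k,k]$ independent of $\psi$ and $v$. In particular, $|J_\psi|\lesssim\sup_{[-K,K]}|\psi|$ on $T$.*
2. *$F_\psi$ is the only continuous solution on $T$ of $F=\mathcal AF$ with $F(0,\cdot)=\psi$.*
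3. *If $\psi$ is smooth, then $J_\psi$ is a weak entropy pair. The gradient $\nabla\eta_\psi$ and the first derivatives of $A_\psi^\pm$ are bounded, and $H_\pm=2a\big(A^\pm_{\psi''}+O(\varepsilon)\big)$. The bounds depend on $\psi$.*

*Proof.* The function $Z^{1/(2\mu)}\asymp k$ is an eigenfunction of $\mathcal A$ with eigenvalue $\zeta=2\mu/(2\mu+1)<1$. Hence $\mathcal A^jk\lesssim\zeta^j$. For smooth $\psi$ we have $|\mathcal A\psi-\psi|\le k\|\psi'\|_\infty$, so the iterates converge geometrically. The general case follows by uniform approximation.

Positivity, preservation of constants, translation invariance in $v$, and dependence only on $\psi|_{[v-k,v+k]}$ all pass to the limit. This gives 1.

For 2, given $\tau>0$, there is $C_\tau$ with $|F-\psi|\le\tau+C_\tau k$ on $T$. Applying $\mathcal A^j$ and letting $j\to\infty$ gives $|F-F_\psi|\le\tau$.

For 3, part 1 gives $\partial_v^jA^\pm_\psi=A^\pm_{\psi^{(j)}}$ and $|G|\le k\|\psi'\|_\infty$. Differentiating $A^\pm=\mathcal A^\pm F$ gives (15). So $F_k=G_v$ and $G_k=F_v-2bG$ are bounded, and
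$$D_\pm^2F=2A^\pm_{vv}-2bF_k.$$
Using $2ab=1+a'-\varepsilon a^2$, we find
$$D_\pm\Lambda_\pm=(1+a')(F_k\pm F_v)+aD_\pm^2F+O(\varepsilon k)=\pm(1+a')F_v+2aA^\pm_{vv}+O(\varepsilon k).$$
By (11) and (12),
$$\eta_m=\frac{F_v+\varepsilon aG}{h\Gamma},\qquad \eta_mD_\pm S_\pm=\pm(1+a')F_v+O(\varepsilon k).$$
Subtraction gives $H_\pm$. Finally, $\Lambda_\pm$ and $\eta_m$ are bounded and continuous on $T$, which gives the remaining claims. ∎

Compare this with (13). For each real smooth $\psi$ there is $L$, independent of $\varepsilon$, such that on $\Sigma$
$$\eta_\psi+L\eta^*\ \text{is convex};\qquad \eta_\psi+L\varepsilon\eta^*\ \text{is convex if }\psi''\ge0\text{ on }[-K,K].\tag{16}$$

## 4. One ordinary differential equation

In Sections 4 and 5, $\varepsilon\ge0$ is fixed. Take $\psi=e^{i\xi v}$ with $\xi>0$. The iteration gives $F_\psi=e^{i\xi v}F_\xi(k)$ with $F_\xi$ real. By (15),
$$(ZF_\xi')'=-\xi^2ZF_\xi,\qquad F_\xi(0)=1,\qquad A^\pm_\psi=e^{i\xi v}\big(F_\xi\mp iF'_\xi/\xi\big).$$
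Also $|A^\pm_\psi|\le1$. Put $B_\xi=\xi^\mu\sqrt Z\,(F_\xi-iF_\xi'/\xi)$.

**Lemma 4.** *There is a complex constant $c\ne0$ such that*
$$|B_\xi(k)-ce^{i\xi k}|\lesssim\min\{1,(\xi k)^{-1}\}.\tag{17}$$
*For each fixed $k>0$ there is $\alpha\in\mathbb C$ such that, as $\xi\to\infty$,*
$$\xi\big(B_\xi(k)-ce^{i\xi k}\big)=\alpha e^{i\xi k}+\frac{ib(k)}2\,\bar c\,e^{-i\xi k}+o(1).\tag{18}$$

*Proof.* Put $y=\xi k$. For $y\le1$ we have $|B_\xi|\le\xi^\mu\sqrt Z\lesssim1$. So assume $1\le y\le\xi K$.

The function $\sigma=\xi^\mu\sqrt ZF_\xi$ solves $\sigma''+\xi^2\sigma=(b'+b^2)\sigma$. Set $X(y)=e^{-iy}(\sigma-i\sigma'/\xi)$. By (8),
$$B_\xi=e^{iy}X+\frac{ib}\xi\operatorname{Re}(e^{iy}X),\qquad \frac{dX}{dy}=-\frac i2\Big(\frac\ell{y^2}+\frac{V(y/\xi)}{\xi^2}\Big)\big(X+e^{-2iy}\overline X\big).\tag{19}$$

*The value at $y=1$.* On $[0,1]$, the function $\widetilde F(y)=F_\xi(y/\xi)$ solves
$$\widetilde F(y)=1-\int_0^y\!\!\int_0^r\frac{Z(\tau/\xi)}{Z(r/\xi)}\,\widetilde F(\tau)\,d\tau\,dr.$$
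The ratio lies in $[0,1]$, and by (7) it equals $(\tau/r)^{2\mu}+O(\xi^{-2})$. The integral operator has norm at most $1/2$ on $C[0,1]$. Hence $\widetilde F$ is within $O(\xi^{-2})$, in $C^1[0,1]$, of a function independent of $\xi$. Moreover $\widetilde F(1)\ge1/2$, because $|\widetilde F|\le1$. By (7) and (8),
$$X(1)=x_0+O(\xi^{-2}),$$
where $x_0\ne0$ is independent of $\xi$.

*The case $V=0$.* Let $X^0$ solve the equation in (19) with $V=0$ and $X^0(1)=x_0$. Since $|dX^0/dy|\le\ell y^{-2}|X^0|$, we have $|X^0|\asymp1$ and $X^0=c+O(1/y)$ for some $c\neq0$. Insert this into the equation and integrate from $y$ to $\infty$. The oscillating term contributes $O(y^{-2})$, so
$$X^0(y)=c+\frac{i\ell c}{2y}+O(y^{-2}).$$

*The difference $\Delta=X-X^0$.* The function $\ell y^{-2}+\xi^{-2}|V|$ has bounded integral over $[1,\xi K]$. Gronwall's inequality gives $|\Delta(y)|\lesssim y/\xi^2\lesssim1/y$, which proves (17). Inserting this bound into the equation for $\Delta$ gives, for fixed $k$,
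$$\xi\Delta(\xi k)=-\frac i2\int_{1/\xi}^kV(r)\Big(X^0(\xi r)+e^{-2i\xi r}\,\overline{X^0(\xi r)}\Big)dr+O\Big(\frac{\log\xi}\xi\Big).$$
By dominated convergence and the Riemann–Lebesgue lemma, this tends to $-\frac{ic}2\int_0^kV$. Thus $\xi(X(\xi k)-c)$ converges, and the first formula in (19) gives (18). ∎

**Lemma 5.** *For $k>0$ there are continuous functions $\chi^\pm(k,v;s)\ge0$, depending only on $k$ and $v-s$ and vanishing unless $z<s<w$, such that $A^\pm_\psi=\int\chi^\pm\psi(s)\,ds$. They satisfy*
$$\chi^\pm\lesssim\frac1k,\qquad \chi^-\lesssim\frac{|w-s|}{k^2},\qquad \chi^+\lesssim\frac{|s-z|}{k^2}.\tag{20}$$
*For a fixed state, $\chi^-=o(|w-s|)$ as $s\to w$, and $\chi^+=o(|s-z|)$ as $s\to z$. Finally, $\chi:=\frac12(\chi^++\chi^-)$ is positive for $z<s<w$.*

*Proof.* By (17), the probability measures of Lemma 3 have Fourier transforms $O((1+|\xi|k)^{-\mu})$. Since $\mu>1$, they have jointly continuous densities of size $O(1/k)$.

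Let $z<s<w$. In $A_\psi^\pm=\mathcal A^\pm F_\psi$, let $\psi$ run through an approximate identity at $s$. The integrands vanish for small $r$, and we obtain
$$Z\chi^-=\int_{(s-z)/2}^k\chi(r,z+r;s)Z'(r)\,dr,\qquad Z\chi^+=\int_{(w-s)/2}^k\chi(r,w-r;s)Z'(r)\,dr.\tag{21}$$
The first interval of integration has length $(w-s)/2$. If $s\ge v$, it lies in $[k/2,k]$, where $\chi Z'(r)/Z(k)\lesssim k^{-2}$. This gives the second bound in (20); for $s<v$ that bound follows from the first. As $s\to w$, the integrand tends uniformly to $\chi(k,v;w)Z'(k)=0$, which gives the little-$o$ statement. The argument for $\chi^+$ is symmetric.

Suppose that $\chi$ vanishes at a state whose interval $(z,w)$ contains $s$. By (21), it still vanishes when either endpoint is moved towards $s$. Moving one endpoint and then the other, we find that $\chi(r,\cdot\,;s)\equiv0$ for small $r$. This is impossible, because its integral is $1$. ∎

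Define the *kernel*
$$\mathcal K(U;s)=\frac n2(\chi^+e_++\chi^-e_-),\qquad \mathcal K(0;s)=0.$$
Since $n/k\to0$ at vacuum, $\mathcal K$ is continuous on $\Sigma\times\mathbb R$. We have $J_\psi=\int\mathcal K\psi\,ds$, so each $\mathcal K(\cdot\,;s)$ is a uniform limit of pairs $J_\psi$. The first component of $\mathcal K$ is nonnegative, and it is positive exactly when $s$ lies in the interval $I(U):=(z,w)$.

## 5. Reduction of the Young measure

Fix a real, nonzero $\phi\in C_c^\infty(1,2)$. For $R\ge1$ and a function $\beta(\xi)$, put
$$\mathcal T[\beta](s)=R^{-1/2}\int\phi(\xi/R)\,\beta(\xi)\,e^{-i\xi s}\,d\xi.$$
All norms in this section are taken in the variable $s$. Plancherel's theorem gives $\|\mathcal T[\beta]\|_2\lesssim\sup_{[R,2R]}|\beta|$.

Let $J_R(U;s)$ be the complex pair $J_\psi$ generated by the wave packet $\psi(v)=\mathcal T[\xi^\mu e^{i\xi v}](s)$.

**Lemma 6.** *Uniformly in $U\in\Sigma$ and $R\ge1$,*
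$$\|J_R\|_2+R\,\|\mathcal K\wedge J_R\|_2+R\,\|J_R\wedge\overline{J_R}\|_1\lesssim1.\tag{22}$$
*There is a constant $c_1>0$ such that, for each $U\ne0$ and each real, bounded, continuous $\omega(s)$, as $R\to\infty$,*
$$R\,\|\mathcal K\wedge J_R\|_2\to0,\qquad iR\int\omega\,J_R\wedge\overline{J_R}\,ds\to c_1\,nhb\,\big(\omega(w)+\omega(z)\big).\tag{23}$$

*Proof.* Everything vanishes at $U=0$, so let $k>0$. Then
$$J_R=\frac n{2\sqrt Z}(Q^+e_++Q^-e_-),\qquad Q^+=\mathcal T[B_\xi e^{i\xi v}],\qquad Q^-=\mathcal T[\overline{B_\xi}e^{i\xi v}].$$
Since $e_+\wedge e_-=-2a$,
$$\mathcal K\wedge J_R=\frac{n^2a}{2\sqrt Z}(\chi^-Q^+-\chi^+Q^-),\qquad iJ_R\wedge\overline{J_R}=nh\operatorname{Im}\big(Q^+\overline{Q^-}\big).\tag{24}$$

Put $\Phi_r=\mathcal T[e^{i\xi r}]$ and $\Psi_r=\mathcal T[(R/\xi)e^{i\xi r}]$. Each is $R^{1/2}$ times a fixed Schwartz function of $R(s-r)$. By (17),
$$Q^+=c\,\Phi_w+E^+,\qquad Q^-=\bar c\,\Phi_z+E^-,\qquad \|E^\pm\|_2\lesssim\min\{1,(Rk)^{-1}\}.\tag{25}$$
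By (18), for fixed $U$, with errors in $L^2$,
$$RE^+=\alpha\Psi_w+\frac{ib}2\bar c\,\Psi_z+o(1),\qquad RE^-=\bar\alpha\Psi_z-\frac{ib}2c\,\Psi_w+o(1).\tag{26}$$
In particular, $\|J_R\|_2\lesssim n/\sqrt Z\asymp k^{\mu-1}\lesssim1$.

*The first product in (24).* By (20) and (25),
$$R\|\chi^-Q^+\|_2\le|c|\,R\|\chi^-\Phi_w\|_2+\|\chi^-RE^+\|_2\lesssim k^{-2}.$$
For fixed $U$, the first term tends to zero because $\chi^-=o(|w-s|)$. The second tends to zero by (26), because $\chi^-$ is continuous and vanishes at both $w$ and $z$. The same holds for $\chi^+Q^-$. Since $k^{-2}n^2a/\sqrt Z\asymp k^{3\mu-3}\lesssim1$, both claims about $\mathcal K\wedge J_R$ follow.

*The second product in (24).* Expand
$$RQ^+\overline{Q^-}=c^2R\,\Phi_w\overline{\Phi_z}+c\,\Phi_w\overline{RE^-}+c\,RE^+\overline{\Phi_z}+RE^+\overline{E^-}.$$
We have $\|\Phi_w\overline{\Phi_z}\|_1\lesssim(1+Rk)^{-2}$. Together with (25), this shows that each term has $L^1$ norm $O(1/k)$. Since $nh/k\lesssim1$, (22) follows.

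For fixed $U$, the first and last terms tend to zero in $L^1$. So does any product of a packet centred at $w$ with one centred at $z$. By (26), therefore,
$$RQ^+\overline{Q^-}=\frac{ib}2|c|^2\big(\Phi_w\overline{\Psi_w}+\Psi_z\overline{\Phi_z}\big)+o(1)\quad\text{in }L^1.$$
The two products on the right concentrate at $w$ and $z$, respectively. By Plancherel's theorem, each has integral $2\pi\int\phi(\xi)^2\xi^{-1}d\xi>0$. This proves (23). ∎

**Proposition 7.** *Let $\nu$ be a probability measure on $\Sigma$, and let $\langle\cdot\rangle$ denote its mean. Suppose that*
$$\langle J_{\psi_1}\wedge J_{\psi_2}\rangle=\langle J_{\psi_1}\rangle\wedge\langle J_{\psi_2}\rangle\tag{27}$$
*for all real smooth $\psi_1,\psi_2$. Then $\nu$ is a Dirac mass.*

*Proof.* Relation (27) extends to complex $\psi$ by bilinearity, and to $\mathcal K(\cdot\,;s)$ by uniform approximation.

For $A\in\mathbb R^2$ and $Y\in\mathbb C^2$, the identity $(Y\wedge\overline Y)A=(A\wedge\overline Y)Y-(A\wedge Y)\overline Y$ gives
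$$|A|\,|Y\wedge\overline Y|\le2\,|Y|\,|A\wedge Y|.$$
Take $A=\langle\mathcal K(\cdot\,;s)\rangle$ and $Y=\langle J_R(\cdot\,;s)\rangle$, and put $\omega(s)=|A|$. Use (27), integrate in $s$, and apply the Cauchy–Schwarz and Minkowski inequalities:
$$R\int\omega\,\big|\langle J_R\wedge\overline{J_R}\rangle\big|\,ds\le2\,\big\langle\|J_R\|_2\big\rangle\,\big\langle R\|\mathcal K\wedge J_R\|_2\big\rangle.$$
By Lemma 6 and dominated convergence, the right side tends to zero, and hence
$$\int_{\Sigma\setminus\{0\}}nhb\,\big(\omega(w)+\omega(z)\big)\,d\nu=0.$$

Since $b>0$, the function $\omega$ vanishes at both endpoints of $I(U)$ for every nonzero $U\in\operatorname{supp}\nu$. But $\omega>0$ inside each of these intervals, by positivity of the first component of $\mathcal K$. So distinct nonzero points of $\operatorname{supp}\nu$ have disjoint intervals.

If $\nu\neq\delta_0$, pick a nonzero $U_1\in\operatorname{supp}\nu$. For $s\in I(U_1)$, the function $\mathcal K(\cdot\,;s)$ vanishes on the rest of the support. Thus $\nu_1:=\nu(\{U_1\})$ is positive, and (27) gives
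$$(\nu_1-\nu_1^2)\,\mathcal K(U_1;s)\wedge\mathcal K(U_1;s')=0\qquad\text{for }s,s'\in I(U_1).$$
If $\nu_1<1$, then $\chi^-(s)\chi^+(s')=\chi^+(s)\chi^-(s')$ at $U_1$. Integration in $s'$ gives $\chi^+=\chi^-$. Then $B_\xi$ is real at $U_1$ for every $\xi$, contradicting (17). So $\nu_1=1$. ∎

**Corollary 8.** *Let $U^j:(0,\infty)\times\mathbb R\to\Sigma$ be measurable. Suppose that for each real smooth $\psi$ there are fields $r^j\to0$ in $L^2_{\rm loc}$ such that $\operatorname{div}(J_\psi(U^j)+r^j)$ is a locally bounded sequence of measures. Then a subsequence of $U^j$ converges a.e.*

*Proof.* By Murat's lemma, $\operatorname{div}J_\psi(U^j)$ is precompact in $H^{-1}_{\rm loc}$. Fix a countable set of smooth $\psi$ that is dense in $C[-K,K]$. By the div–curl lemma, the Young measure of a subsequence satisfies (27) for these $\psi$ at almost every point. By Lemma 3(1), it then satisfies (27) for all smooth $\psi$. Apply Proposition 7. ∎

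## 6. Proof of Theorem 1

All sequences below are bounded, so a.e. convergence implies convergence in $L^r_{\rm loc}$. We also use the following fact, proved by testing with a cutoff:

$(*)$ If $Y^j$ is bounded in $L^1_{\rm loc}$ and $\operatorname{div}Y^j\le0$, then $\operatorname{div}Y^j$ is a locally bounded sequence of measures.

### Compactness (b)

By (16),
$$J_\psi=(J_\psi+LJ^*)-LJ^*\tag{28}$$
is a difference of two convex weak pairs. Apply (3) and $(*)$ to each, and then Corollary 8 with $r^j=0$. ∎

### Existence (a)

**Step 1: viscous solutions.** We may assume that $U_0$ is not a.e. zero. Since $\Sigma$ is convex and contains $0$, cutting off and mollifying gives nonzero $U_0^\delta\in C_c^\infty(\mathbb R;\Sigma)$ with $U_0^\delta\to U_0$ in $L^1_{\rm loc}$.

Let $\Pi$ be the nearest-point projection onto $\Sigma$. For $0<\delta\le1$, consider
$$U_t+f(\Pi U)_x=\delta U_{xx},\qquad U(0)=U_0^\delta.\tag{29}$$
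The map $f\circ\Pi$ is globally Lipschitz and vanishes at $0$, and $\|\partial_xe^{\delta t\partial_x^2}\|_{L^2\to L^2}\le(\delta t)^{-1/2}$. So Duhamel's formula is a contraction in $C([0,t_1];L^2)$, with $t_1$ independent of the data. This gives a global solution $U=U^\delta$. Applying heat regularity twice gives $U_x,U_{xx},U_t\in L^2$ on finite time strips. In particular, $U$ is continuous on $t\ge0$.

**Step 2: invariance of $\Sigma$.** Put $W=\Pi U$. We claim that $(U-W)\cdot f(W)_x=0$ a.e. This is clear where $U\in\Sigma$. Also $f(W)_x=0$ a.e. on the set where $W$ is one of the two corners of $\Sigma$.

At almost every other point $x$, the function $y\mapsto(U-W)(x)\cdot W(y)$ is differentiable and maximal at $y=x$. So $W_x$ is orthogonal to the normal vector $U-W$, and hence tangent to $\partial\Sigma$. By Lemma 2, $f(W)_x$ is a multiple of $W_x$, which proves the claim.

Since $|W_x|\le|U_x|$, it follows that
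$$\frac d{dt}\int\tfrac12\operatorname{dist}(U,\Sigma)^2\,dx=\int(U-W)\cdot U_t\,dx=-\delta\int(U_x-W_x)\cdot U_x\,dx\le0.$$
Thus $U$ takes values in $\Sigma$, and $\Pi$ can be dropped from (29). The strong minimum principle gives $N>0$ for $t>0$.

**Step 3: estimates.** For every convex weak pair,
$$\operatorname{div}J(U)=\delta\,\nabla\eta(U)\cdot U_{xx}\le\delta\,\eta(U)_{xx}\qquad(t>0).\tag{30}$$
The inequality follows by applying the tangent-plane inequality for $\eta$ to second difference quotients in $x$.

Fix $0\le\varphi\in C_c^\infty(\{t>0\})$. For $J^*$, the defect in (30) is $\delta\nabla^2\eta^*(U_x,U_x)$. Hence (13) gives
$$\delta\iint\varphi\,n|U_x|^2\le C_\varphi.$$
Now multiply (29) by $\varphi U$. Since $|f(U)|\lesssim n\lesssim\sqrt n$,
$$\delta\iint\varphi|U_x|^2=\iint\Big(\tfrac12|U|^2(\varphi_t+\delta\varphi_{xx})+U\cdot f(U)\,\varphi_x+\varphi\,f(U)\cdot U_x\Big)\le C_\varphi\,\delta^{-1/2}.$$
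Therefore $\delta U^\delta_x\to0$ in $L^2_{\rm loc}$.

**Step 4: the limit.** The gradients of $\eta_\psi$ and $\eta^*$ are bounded. So $\delta\eta_\psi(U^\delta)_x$ and $\delta\eta^*(U^\delta)_x$ tend to zero in $L^2_{\rm loc}$. Apply (30) and $(*)$ to the two pairs in (28). Corollary 8, with $r^\delta=(0,-\delta\eta_\psi(U^\delta)_x)$, gives a subsequence converging a.e.

Since $U^\delta$ is continuous up to $t=0$, (30) gives (3) for $U^\delta$, $U_0^\delta$ and smooth $\varphi$, with the additional term $\delta\iint\eta(U^\delta)\varphi_{xx}$. Letting $\delta\to0$ proves (3) for smooth $\varphi$, and hence for $\varphi\in C_c^1$. ∎

### The Newtonian limit (c)

View all quantities as functions on the fixed triangle $T$. As $\varepsilon\to0$, the functions $\rho,n,a,h,u,Z$ converge uniformly, and $Z'$ converges pointwise and boundedly.

For smooth $\psi$, the functions $A_\psi^\pm$ are Lipschitz uniformly in $\varepsilon$. Any uniform limit of them satisfies the averaging equations for $\varepsilon=0$. By the Arzelà–Ascoli theorem and Lemma 3(2),
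$$J_\psi^\varepsilon\to J^0_\psi\quad\text{uniformly on }T.\tag{31}$$

Let $\widetilde U^j\in\Sigma_0$ be the classical state with the same $(k,v)$ as $U^j$. Then $\widetilde U^j-U^j\to0$ uniformly. The constant $L$ and the bounds on both pairs in (28) are independent of $\varepsilon$. So, by $(*)$ and (31), Corollary 8 applies at $\varepsilon=0$ to $\widetilde U^j$, with
$$r^j=J_\psi^{\varepsilon_j}(U^j)-J^0_\psi(\widetilde U^j).$$
A subsequence therefore converges a.e. to some $U$ with values in $\Sigma_0$.

Let $\psi$ be smooth and convex on $[-K,K]$. By (16), $U^j$ satisfies (3) for $J_\psi^{\varepsilon_j}+L\varepsilon_jJ^*$. Hence $U$ satisfies (3) for $J^0_\psi$. By uniform approximation, the same holds for every continuous convex $\psi$ on $[-K,K]$.

It remains to check that every convex weak pair on $\Sigma_0$ has this form. In (14), $F=\eta/\rho$ is continuous on $T$, and $ZG=q-u\eta$ vanishes at vacuum. Integrating (15) gives $A^\pm=\mathcal A^\pm F$. By Lemma 3(2), $J=J_\psi^0$ with $\psi=F(0,\cdot)$. This $\psi$ is convex, being the limit as $\rho\to0$ of the convex functions $u\mapsto\rho^{-1}\eta(U)|_{U=(\rho,\rho u)}$. ∎

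**Remark.** For fixed $\varepsilon$, the proofs of (a) and (b) need only $K<k_\varepsilon(\infty)$ and (5). If $p''\ge0$, condition (5) says just that the sound speed is below the speed of light on $\Sigma$.

## Appendix. Condition (4) cannot be omitted

Let $p(0)=0$ and $p'(\rho)=2\kappa\rho(1+\rho)^{-5/2}$. This pressure is bounded. It satisfies (2) with $\gamma=2$, and the bounds on $P^{(j)}$ hold for all $j$ and all $\rho>0$. Take $\rho_0=1$ and $u_0=-M_0\operatorname{sgn}x$.

Suppose that weak solutions exist for all small $\varepsilon$, with $\rho$ and $|u|$ bounded independently of $\varepsilon$. The first equation of (1) gives a Lipschitz function $Y$ with
$$Y_x=N\ge0,\qquad Y_t=-Nu,\qquad Y(0,x)=N_0x,$$
where $N_0=1+O(\varepsilon)$ is the constant initial value of $N$. Fix $0\le\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=1$. Testing the momentum equation with $\phi'(Y)$ gives, for a.e. $t\in(0,1)$,
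$$\int m\,\phi'(Y)\,dx=2M_0+O(\varepsilon)+\int_0^t\!\!\int p\,\phi''(Y)Y_x\,dx\,dt\ \ge\ 2M_0-\|p\|_\infty\|\phi''\|_1+O(\varepsilon).$$
Since $Y_t=-m+O(\varepsilon)$, integration in time gives
$$0\le\int\phi(Y(1,x))\,dx\le\|\phi\|_1-2M_0+\|p\|_\infty\|\phi''\|_1+O(\varepsilon).$$
For large $M_0$, letting $\varepsilon\to0$ gives a contradiction.
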